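\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Shock waves in an elongated Bose-Einstein condensate from the three-dimensional
Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the shock waves that form when a light barrier is suddenly switched on in an elongated
Bose-Einstein condensate. For a weak, wide barrier we prove that the solution of the
three-dimensional Gross-Pitaevskii equation consists of a static dip and two pulses obeying
Korteweg-de Vries equations, with an error bound that remains valid after the waves break. The
result holds at every density, allows a slowly varying axial trap, and gives the coefficients
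exactly in terms of the radial ground state. We also prove that the dispersion is positive for
chemical potentials up to $2\hbar\omega_\perp$ and negative from $14\hbar\omega_\perp$ upwards. In
a large condensate a repulsive barrier therefore emits supersonic bright solitons, which the
one-dimensional nonpolynomial equation does not predict. At the density of the sodium experiment of
Meppelink \emph{et al.}, the true dispersion coefficient has the opposite sign to that of the
one-dimensional equation and is more than fifty times larger.
\end{abstract}

\maketitle

\section{Introduction}

A density pulse in a Bose-Einstein condensate (BEC) steepens as it travels, because sound is faster
where the gas is denser. According to the Gross-Pitaevskii equation (GPE) the front then breaks into
a train of oscillations \cite{damski,hoefer}, and such shock waves have been seen in several
experiments \cite{dutton,hoefer,chang}. In elongated traps they are commonly described by effective
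1D equations. It is therefore important to know which 1D equation the 3D GPE actually selects once
the wave has broken.

Meppelink \emph{et al.}~\cite{meppelink} generated shock waves by switching on a repulsive laser
beam in a very large sodium BEC. They compared the trapped cloud with the nonpolynomial GPE (NPGPE)
of Salasnich \emph{et al.}~\cite{salasnich}, which reproduced the positions and the steepening of
the pulses. The predicted fringes could not be resolved in the trap, and no comparison with the 3D
GPE was made. The NPGPE has since been applied to shocks by Salasnich \cite{salasnich16} and, at
chemical potentials below about $3\hbar\omega_\perp$, in the piston experiment of Sch\"uttelkopf
\emph{et al.}~\cite{piston}. For strong shocks in wider clouds, 3D simulations show vortex rings and
turbulence \cite{chang,mossman}.

There is reason to doubt the NPGPE at high density even for weak shocks. In the Thomas-Fermi limit
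the phonon branch of a cylinder bends downwards \cite{zaremba,stringari}, whereas that of the NPGPE
bends upwards. The closest work to ours is by Kamchatnov and Shchesnovich \cite{ks}. Using a Gaussian
variational ansatz in a uniform guide, they obtained a Korteweg-de Vries (KdV) equation whose
dispersion changes sign near $\mu=4.3\hbar\omega_\perp$, and they predicted bright solitons above
this density. However, the radial profile is not Gaussian at these densities, and the error of the
ansatz is not controlled.

Rigorous KdV limits are known for condensates on a constant background. They were established by
B\'ethuel \emph{et al.}~\cite{bgss} and by Chiron and Rousset \cite{chiron}, and were recently
extended by Wegner \cite{wegner} and by Schneider and Thorin \cite{schneider}. These results do not
cover a trapped gas, whose density falls to zero away from the axis and whose radial motion
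contributes to the dispersion at leading order.

In this paper we derive the equation for weak shock waves from the 3D GPE without assuming a form
for the radial profile. We treat the protocol of Ref.~\cite{meppelink}, including the sudden barrier
and an axial trap, and bound the error beyond the breaking time. We then prove that the dispersion
changes sign, which establishes the prediction of Ref.~\cite{ks} for the 3D GPE itself. To our
knowledge this is the first error-controlled description of wave breaking in a radially trapped
condensate.

\section{Shock waves}

We set $\hbar$, the atomic mass and the radial trap frequency $\omega_\perp$ to one, and absorb the
repulsive coupling constant into $\psi$. After the barrier is switched on at $t=0$,
\begin{equation}
i\partial_t\psi=\Big[-\tfrac12\nabla^2+\tfrac12r^2+U(\ep^3z)+\ep^2F(\ep z)+|\psi|^2\Big]\psi .
\label{gpe}
\end{equation}
Here $\ep$ is small and the barrier shape $F$ is any smooth, rapidly decaying function. We write
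$Z=\ep^3z$ and $\tau=\ep^3t$. The axial trap $U(Z)$ is smooth, has $U(0)=0$, and is constant on each
of the half-lines $|Z|\ge L$. We require $\nu_0(Z)=\mu-U(Z)>1$ everywhere, which excludes the tips
of the cloud. The trap may be harmonic in the whole region visited by the pulses.

For a local chemical potential $\nu>1$, the radial ground state $\phi=\phi_\nu(r)$ is the positive
solution of
\begin{equation}
(H_0+\phi^2)\phi=\nu\phi,\qquad H_0=-\tfrac12\nabla_\perp^2+\tfrac12r^2 .
\label{radial}
\end{equation}
It is unique, smooth, decreasing in $r$ and rapidly decaying, and it minimizes the energy at fixed
line density $N(\nu)=\int\phi^2d^2r$ \cite{lsy}. The initial state is $\psi(0)=\phi_{\nu_0(Z)}(r)$,
which for $U=0$ is the exact ground state. By the standard theory of the repulsive cubic equation
\cite{cauchy}, $\psi$ is global and smooth and $e^{i\mu t}\psi-\psi(0)$ decays rapidly in space.

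We define the radial average $\av f=N^{-1}\int\phi^2f\,d^2r$ and the operators
\begin{equation}
Af=-\frac{1}{2\phi^2}\nabla_\perp\cdot(\phi^2\nabla_\perp f),\qquad B=A+2\phi^2 .
\end{equation}
They are symmetric with respect to this average, and
$\phi A\phi^{-1}=H_0+\phi^2-\nu$, $\phi B\phi^{-1}=H_0+3\phi^2-\nu$. Both have discrete spectra, $A$
is nonnegative and annihilates only constants, and $B$ is strictly positive. By the implicit function
theorem $\phi$ is then smooth in $\nu$. The response of the radial density and of the radial flow to
a compression are described by
\begin{equation}
h=\partial_\nu\ln\phi=B^{-1}1,\qquad \chi=A^{-1}(h-\av h),\qquad \av\chi=0 .
\end{equation}
The sound speed, nonlinearity and dispersion are
\begin{equation}
c^2=\frac{N}{N'}=\frac1{2\av h},\qquad
\gamma=\frac32-\frac{NN''}{2N'^2},\qquad
D=c^4\big(\av{h^2}-c^2\av{\chi_r^2}\big),
\label{coeff}
\end{equation}
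where primes on $N$ denote $d/d\nu$. The first term of $D$ is axial quantum pressure and the second
is the inertia of the radial flow.

Along the trap these quantities are evaluated at $\nu_0(Z)$. We introduce
\begin{equation}
G(Z)=\sqrt{\frac{c\,N(\mu)}{c(\mu)\,N}},\qquad \sigma(Z)=\int_0^Z\frac{dZ'}{c},\qquad
\xi_\pm=\frac{\pm\sigma(Z)-\tau}{\ep^2},
\end{equation}
and denote by $Z_\pm(\tau)$ the points where $\xi_\pm=0$. The shapes $f_\pm(\xi,\tau)$ of the two
pulses are defined by
\begin{equation}
\partial_\tau f_\pm+\frac{G\gamma}{c^2}f_\pm\partial_\xi f_\pm-\frac{D}{2c^4}\partial_\xi^3f_\pm=0,
\qquad f_\pm(\xi,0)=\tfrac12F\big(\pm c(\mu)\xi\big),
\label{kdv}
\end{equation}
with the coefficients taken at $Z_\pm(\tau)$. The factor $G$ is the analogue of Green's law for water
of varying depth \cite{johnson}. The linear part of \eq{kdv} corresponds to the phonon dispersion
$\omega^2=c^2k^2+Dk^4+\dots$.

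\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\mu>1$, and suppose that \eq{kdv} has smooth, rapidly
decaying solutions for $0\le\tau\le T$. Put
$\eta=G\,[f_+(\xi_+,\tau)+f_-(\xi_-,\tau)]-F(\ep z)$ and $n=\int|\psi|^2d^2r$. There is a constant
$C$, independent of $\ep$, such that for all small $\ep$ and all $0\le t\le T/\ep^3$,}
\begin{equation}
\sup_z\big|n-N(\nu_0+\ep^2\eta)\big|
+\big\||\psi|^2-\phi^2_{\nu_0+\ep^2\eta}\big\|_{L^2(\mathbb R^3)}\le C\ep^{5/2}.
\label{main}
\end{equation}

The pulses themselves have height of order $\ep^2$ and $L^2$ norm of order $\ep^{3/2}$, so the
relative errors are $O(\ep^{1/2})$ and $O(\ep)$. For $U=0$ and $D\neq0$ the hypothesis holds for
every $T$ \cite{kato}. Wave breaking occurs at a value of $\tau$ that does not depend on $\ep$, so
the theorem then covers the steepening, the breaking and the fringes that follow. Their form is
fixed by the signs of the coefficients.

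\medskip
\noindent\textbf{Theorem 2.} \emph{For every $\nu>1$ we have $\gamma\ge1$. For $1<\nu\le2$ we have
$D\ge1/8$. For $\nu\ge14$,}
\begin{equation}
D\le-\frac{7\nu-32}{16}\left(\frac{\nu}{26}-\frac{9\nu+7}{28\nu-128}\right)<0 .
\label{dbound}
\end{equation}

To see the consequences we take $U=0$ and write $V(z)=\ep^2F(\ep z)$. By inverse scattering theory
\cite{ist}, the solitons that emerge from \eq{kdv} at large $\tau$ correspond one-to-one to the bound
states of
\begin{equation}
-\partial_z^2+\frac{\gamma}{6D}V(z).
\label{schr}
\end{equation}
In each direction, a bound state with eigenvalue $-\kappa^2$ gives a soliton
\begin{equation}
\frac{\delta n}{n}=a\,\mathrm{sech}^2\kappa(|z|-vt-z_0),\qquad
a=-\frac{6D\kappa^2}{\gamma c^2},\qquad v=c\left(1+\frac{\gamma a}{3}\right).
\label{soliton}
\end{equation}
Theorem 1 transfers this to the 3D GPE, with $\ep\to0$ taken before $\tau\to\infty$.

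\subsection{Case 1: low density}

For $\mu\le2$ we have $D>0$. Short waves outrun sound, so the fringes lie ahead of the front. A
repulsive barrier gives a repulsive potential in \eq{schr}, and no soliton is emitted.

This is also the behavior of the NPGPE at every density. It has the form
$i\partial_t\Psi=[-\frac12\partial_z^2+V+M(|\Psi|^2)]\Psi$, and any such equation has the spectrum
$\omega^2=c^2k^2+k^4/4$ on a uniform background. Its KdV limit \cite{chiron} has $D=1/4$, however
the function $M$ is chosen.

\subsection{Case 2: high density}

For $\mu\ge14$ we have $D<0$ and the shock is reversed, with the small ripples trailing behind. A
repulsive barrier now gives an attractive potential in \eq{schr}, which in one dimension always has
a bound state. Every such barrier therefore emits at least one bright, supersonic soliton in each
direction.

The two data sets of Ref.~\cite{meppelink} both belong to this case. With
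$\omega_\perp=2\pi\times97$~Hz, the chemical potential of 162~nK gives $\mu\approx34.8$, and
Thomas-Fermi scaling gives $\mu\approx23$ for the smaller cloud. Equation (\ref{dbound}) yields
$D<-12.5$ and $D<-3.7$ respectively, to be compared with $+1/4$. At fixed amplitude, $c$ and
$\gamma$, all lengths in the KdV equation scale as $|D|^{1/2}$. In the larger cloud the structures in
a weak shock are thus more than seven times wider than a dispersion of $1/4$ implies.

For an estimate we can insert the Thomas-Fermi values $\gamma=5/4$ and $D=-c^2R_\perp^2/48$
\cite{zaremba,stringari}, where $R_\perp$ is the radius of the cloud. Then
$\kappa^{-1}=R_\perp/\sqrt{10a}$, so the scale is set by the radius instead of the healing length.
For $R_\perp=18~\mu$m and $a=0.2$ this is about $13~\mu$m, well above the $3~\mu$m in-trap resolution
of Ref.~\cite{meppelink}.

\section{Derivation}

We first control the radial tails, then construct an approximate solution and bound its distance from
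$\psi$. This proves Theorem 1. The last three subsections prove Theorem 2. Subscripts $r,z,t,\xi,\tau,Z$
denote derivatives, and $w=-\phi_r/\phi\ge0$.

\subsection{Radial tails}

Let $\Sy$ be the class of smooth radial functions $f(\nu,r)$ with
$|\partial_\nu^j\partial_r^lf|\le Cr^{\delta-l}$ for $r\ge1$, for all $j,l$ and all $\delta>0$,
locally uniformly in $\nu$. This class is closed under products.

\medskip
\noindent\textbf{Lemma.} \emph{We have $w\le r$, $w=r-(\nu-1)/r+O(r^{-3})$ and
$\ln\phi+r^2/2\in\Sy$. If $f\in\Sy$, then $B^{-1}f$ and $A^{-1}(f-\av f)$ belong to $\Sy$.}
\medskip

Put $y=r-w$ and $I=r\phi e^{-r^2/2}$. Equation (\ref{radial}) gives $(Iy)_r=-2I(\nu-1-\phi^2)$, and
$Iy$ vanishes at $0$ and at $\infty$. Hence
\begin{equation}
y(r)=\frac{2}{I(r)}\int_r^\infty I\,(\nu-1-\phi^2)\,dr' .
\end{equation}
The bracket is increasing and the integral from $0$ vanishes, so $y\ge0$. Since $\phi$ decreases,
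$y=O(1/r)$. Then $I_r/I=-2r+O(1/r)$, and the same formula gives $y=(\nu-1)/r+O(r^{-3})$.

Next, if $p_r=(2w-1/r)p+q$ and $r\phi^2p\to0$, then
$p=-(r\phi^2)^{-1}\int_r^\infty r'\phi^2q\,dr'$. Therefore
\begin{equation}
q=O(r^k)\quad\Longrightarrow\quad p=O(r^{k-1}).
\label{gain}
\end{equation}
The function $p=y_r$ solves such an equation with $q=(2+r^{-2})y+4\phi\phi_r$. Differentiating it
gives equations of the same type for the higher derivatives, each of which is polynomially bounded by
the preceding equation. By induction, $\partial_r^ly=O(r^{-1-l})$.

Now let $s$ be either of the two functions in the Lemma. Then $\phi s$ is a Schwartz function
depending smoothly on $\nu$, because the resolvents of $\phi A\phi^{-1}$ and $\phi B\phi^{-1}$
preserve this property. Also $As$ equals $f-\av f$ or $f-2\phi(\phi s)$, so $As\in\Sy$. Since
$p=s_r$ solves the equation above with $q=-2As$, the same induction gives the bounds of $\Sy$ for
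$j=0$. Finally,
\begin{equation}
A\,\partial_\nu s=\partial_\nu(As)+h_rs_r ,
\end{equation}
so the equation for $\partial_\nu^js$ involves only lower $\nu$-derivatives of $h$ and $s$. Leibniz's
rule shows that $\phi\,\partial_\nu^js$ is Schwartz once these are bounded. Induction on $j$, first
for $s=h$ and then for general $s$, completes the proof.

\subsection{Approximate solution}

We need an order symbol that records localization as well as size. Let
\begin{equation}
g=\frac1{1+\xi_+^2}+\frac1{1+\xi_-^2}+\frac1{1+\ep^2z^2}+\ep\,\mathbf 1_{|Z|\le L},
\qquad\text{so that}\quad \int g^2dz\le\frac C\ep .
\end{equation}
We write $q=\Oh(\ep^k)$ if, for $0\le\tau\le T$, all $i,j,l$ and all $\delta>0$,
\begin{equation}
|\partial_t^i\partial_z^j\nabla_\perp^lq|\le C\ep^{k+i+j}\,g\,(1+r)^{\delta-l}.
\end{equation}
Orders add under multiplication, and $\partial_t$ and $\partial_z$ each raise the order by one.

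We choose the axial phase
\begin{equation}
\theta=-\mu t+\vartheta,\qquad \vartheta=\ep G(Z)\sum_\pm\Phi_\pm(\xi_\pm,\tau),\qquad
\Phi_\pm=-\int_\xi^\infty f_\pm\,d\xi' .
\end{equation}
By \eq{kdv}, $\partial_\tau\Phi_\pm$ decays rapidly. The function $\Phi_\pm$ itself tends to a
constant behind the pulse. In $\theta_z$ it is multiplied by $G_Z$, which vanishes for $|Z|\ge L$,
and the last term of $g$ accounts for this. We define the local chemical potential by Bernoulli's law,
\begin{equation}
\nu=-\theta_t-\tfrac12\theta_z^2-U-\ep^2F=\nu_0+\ep^2\eta+\Oh(\ep^4).
\label{nu}
\end{equation}
For small $\ep$ it stays in a compact subset of $(1,\infty)$. We have $\theta_z=\Oh(\ep^2)$,
$\nu_t=\Oh(\ep^3)$, $\nu_{zz}=\Oh(\ep^4)$ and $\nu_z^2=\Oh(\ep^5)$, and multiplication by $\nu_z$
raises the order by three. We now evaluate $\phi$, $A$, $B$, $h$ and $\chi$ at $\nu(z,t)$.
Multiplication by an element of $\Sy$, or application of $A$, preserves the order.

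Consider the trial function
\begin{equation}
\psi_a=\sqrt\rho\,e^{iS}=\phi\,e^{b+i(\theta+s)}
\end{equation}
with real $b$ and $s$. It solves \eq{gpe} with an additional complex potential $\Res=W+i\Gamma$.
Direct substitution, using Eqs.~(\ref{radial}) and (\ref{nu}), gives
\begin{align}
W={}&\frac{\phi_{zz}}{2\phi}-s_t-Bb-\theta_zs_z+h\nu_zb_z
+\tfrac12\big(b_{zz}+|\nabla b|^2-|\nabla s|^2\big)-\phi^2(e^{2b}-1-2b),\label{W}\\
\Gamma={}&h(\nu_t+\theta_z\nu_z)+\tfrac12\theta_{zz}-As+b_t+\tfrac12s_{zz}
+\theta_zb_z+h\nu_zs_z+\nabla b\cdot\nabla s .\label{Gamma}
\end{align}
We remove the leading terms with the three correctors
\begin{equation}
s_1=\chi\nu_t,\qquad b_1=B^{-1}\Big(\frac{\phi_{zz}}{2\phi}-\partial_ts_1\Big),\qquad
s_2=A^{-1}(Y-\av Y),
\end{equation}
where $Y=h\theta_z\nu_z+\partial_tb_1+\frac12\partial_z^2s_1$. Because
$\phi_{zz}/\phi=h\nu_{zz}+(\partial_\nu h+h^2)\nu_z^2$, each corrector is a finite sum of elements of
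$\Sy$ multiplied by functions of $z$ and $t$. The Lemma gives $s_1=\Oh(\ep^3)$, $b_1=\Oh(\ep^4)$ and
$s_2=\Oh(\ep^5)$. We set
\begin{equation}
b=\zeta(\ep r)\,b_1,\qquad s=\zeta(\ep r)(s_1+s_2),
\end{equation}
where $\zeta$ is smooth, equal to one on $[0,1]$ and zero beyond $2$. The cutoff does not change the
orders. Every term of Eqs.~(\ref{W}) and (\ref{Gamma}) is at least of order three, and $b$ and $s$
vanish for $r>2/\ep$. Hence, everywhere,
\begin{equation}
|b|\le C\ep^3,\qquad |\nabla\nabla S|\le C\ep^3,\qquad |\nabla\Res|+|\Gamma|\le C\ep^3g\,(1+r).
\label{crude}
\end{equation}

For $r\le1/\ep$ the residual is much smaller. There $W=\Oh(\ep^6)$ and
$\Gamma=\av h\nu_t+\frac12\theta_{zz}+\av Y+\Oh(\ep^7)$. To evaluate $\av Y$ we use $\av\chi=0$,
$\av{B^{-1}f}=\av{hf}$ and $\av{h\chi}=\av{\chi A\chi}=\frac12\av{\chi_r^2}$. The result is
\begin{equation}
2N(\nu)\Gamma=\partial_tN(\nu)+\partial_z\big[N(\nu)\theta_z\big]
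+N(\nu)\big(\av{h^2}\nu_{zzt}-\av{\chi_r^2}\nu_{ttt}\big)+\Oh(\ep^7).
\end{equation}
We insert \eq{nu} and expand about $\nu_0$. With all coefficients evaluated at $\nu_0(Z)$, the
right-hand side is, up to $\Oh(\ep^7)$,
\begin{align}
&\big[(N\vartheta_z)_z-N'\vartheta_{tt}\big]
-N\big[\av{h^2}\vartheta_{zztt}-\av{\chi_r^2}\vartheta_{tttt}\big]\nonumber\\
&\qquad+\big\{N''(\vartheta_t+\ep^2F)\vartheta_{tt}-N'\vartheta_z\vartheta_{zt}
-N'[(\vartheta_t+\ep^2F)\vartheta_z]_z\big\}.
\label{bous}
\end{align}
For a single pulse, $\vartheta_t=-\ep^2Gf+\ep^4G\Phi_\tau$ and
$\vartheta_z=\pm\ep^2Gf/c+\ep^4G_Z\Phi$. The first bracket is then
\begin{equation}
\ep^3G\Big(\frac N{c^2}-N'\Big)f_\xi\pm\frac{\ep^5}{G}\Big(\frac{G^2N}{c}\Big)_{\!Z}f
+2\ep^5N'Gf_\tau+\ep^7(NG_Z)_Z\Phi+\Oh(\ep^7).
\end{equation}
The first two terms vanish by the definitions of $c$ and $G$, and the term in $\Phi$ is $\Oh(\ep^6)$.
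The dispersive term of \eq{bous} gives $-\ep^5N'GDf_{\xi\xi\xi}/c^4$. The self-interaction in the
braces gives $\ep^5G^2(3N'/c^2-N'')ff_\xi=2\ep^5N'G^2\gamma ff_\xi/c^2$.

At order $\ep^5$ the sum is therefore $2\ep^5N'G$ times the left-hand side of \eq{kdv}, with
coefficients at $Z$ instead of $Z_\pm(\tau)$. Since $|Z-Z_\pm|\le C\ep^2|\xi_\pm|$ and $f_\pm$ decays
rapidly, this sum is $\Oh(\ep^7)$.

The remaining terms in the braces are $\ep^5$ times products of rapidly decaying functions of two
different variables among $\xi_+$, $\xi_-$ and $\ep z$. The absolute values of any two of these add
up to at least $\ep t/C$, so the products carry an extra factor $(1+\ep t)^{-2}$. For $r>1/\ep$ we
use \eq{crude} and the Gaussian decay of $\phi$, which makes that region smaller than any power of
$\ep$. Altogether, with $\|\cdot\|$ the norm of $L^2(\mathbb R^3)$,
\begin{equation}
\|\sqrt\rho\,\nabla\Res\|+\|\rho\Gamma\|\le C\Big[\ep^{11/2}+\frac{\ep^{9/2}}{(1+\ep t)^2}\Big].
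\label{fine}
\end{equation}

\subsection{Error estimate}

We write $\psi=\psi_au$ and measure the error by
\begin{equation}
E=\frac12\int\big[\rho|\nabla u|^2+\rho^2(|u|^2-1)^2\big]d^3x .
\end{equation}
This combines the factorization of Lassoued and Mironescu \cite{lm} with the modulated energy method
\cite{lz}. It does not require $\psi$ to be free of zeros. With $d_t=\partial_t+\nabla S\cdot\nabla$,
the equations for $\psi$ and $\psi_a$ give
\begin{equation}
d_t\rho=\rho(2\Gamma-\nabla^2S),\qquad i\,d_tu=K-\Res u,\qquad
K=-\frac{\nabla\cdot(\rho\nabla u)}{2\rho}+\rho(|u|^2-1)u .
\end{equation}
We differentiate $E$ using $\frac{d}{dt}\int\rho q=\int\rho(d_tq+2\Gamma q)$ and
$d_t\partial_ju=\partial_jd_tu-(\partial_j\partial_kS)\partial_ku$. After an integration by parts,
the terms containing $d_tu$ add up to
\begin{equation}
2\,\mathrm{Re}\!\int\!\rho\bar K\,d_tu=2\,\mathrm{Re}\!\int\! i\rho\bar K\Res u
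=-\!\int\!\rho\big[\Gamma|\nabla u|^2+\mathrm{Im}(u\nabla\bar u\cdot\nabla\Res)
+2\Gamma\rho|u|^2(|u|^2-1)\big].
\end{equation}
The other terms are
$\int\rho\,[\Gamma|\nabla u|^2-(\partial_j\partial_kS)\partial_j\bar u\,\partial_ku
+(2\Gamma-\frac12\nabla^2S)\rho(|u|^2-1)^2]$. We obtain the exact identity
\begin{equation}
\frac{dE}{dt}=-\int\rho\Big[(\partial_j\partial_kS)\,\partial_j\bar u\,\partial_ku
+\tfrac12\rho(|u|^2-1)^2\nabla^2S+\mathrm{Im}(u\nabla\bar u\cdot\nabla\Res)
+2\rho\Gamma(|u|^2-1)\Big].
\label{identity}
\end{equation}
The trap has dropped out, and the growth rate is set by the velocity gradient of $\psi_a$. By
\eq{crude},
\begin{equation}
\frac{dE}{dt}\le C\ep^3E+C\sqrt E\,\big(\|\psi\nabla\Res\|+\|\rho\Gamma\|\big).
\label{ineq}
\end{equation}

We still need to replace $\psi$ by $\sqrt\rho$ on the right. The operator $H_0+3\phi^2-\nu$ is
bounded below both by a positive constant and by $r^2/2-\nu$. At each $z$, any real $q$ therefore
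satisfies
\begin{equation}
\int(1+r)^2\phi^2q^2d^2r\le C\int\big(\phi^2|\nabla_\perp q|^2+\phi^4q^2\big)d^2r .
\end{equation}
We take $q=|u|-1$, for which $|\nabla q|\le|\nabla u|$ and $|q|\le\big||u|^2-1\big|$, and recall that
$\rho/\phi^2=e^{2b}$ is close to one. The difference $X=|\psi|-\sqrt\rho=\sqrt\rho\,q$ then obeys
\begin{equation}
\|(1+r)X\|+\|X_z\|\le C\sqrt E ,
\label{X}
\end{equation}
where the second bound uses $|\partial_z\ln\rho|\le C(1+r)$. With \eq{crude} this gives
$\|\psi\nabla\Res\|\le\|\sqrt\rho\,\nabla\Res\|+C\ep^3\sqrt E$. Equations (\ref{fine}) and
(\ref{ineq}) and Gronwall's inequality now yield
\begin{equation}
\sqrt{E(t)}\le Ce^{CT}\big(\sqrt{E(0)}+\ep^{5/2}\big),\qquad 0\le t\le T/\ep^3 .
\end{equation}

At $t=0$ we have $f_+=f_-=\frac12F(c(\mu)\xi_+)$, with $c(\mu)\xi_+=\ep z+O(\ep^4z^2)$ and
$G=1+O(\ep^3|z|)$. Thus $\nu-\nu_0=\Oh(\ep^4)$. The leading terms of $\theta_z$ cancel, leaving
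$\theta_z=\Oh(\ep^3)$. It follows that $\nabla\ln[\psi_a(0)/\psi(0)]=\Oh(\ep^3)$ and
$E(0)\le C\ep^5$. Hence
\begin{equation}
E(t)\le C\ep^5 .
\label{Ebound}
\end{equation}

This bounds $\||\psi|^2-\rho\|$ by $C\ep^{5/2}$. For the line densities $n$ and $n_a=\int\rho\,d^2r$,
\eq{X} gives
\begin{equation}
\big(\sqrt n-\sqrt{n_a}\big)^2\le\int X^2d^2r\le2\|X\|\,\|X_z\|\le C\ep^5
\end{equation}
at every $z$. By \eq{nu} and $b=\Oh(\ep^4)$, replacing $\rho$ by $\phi^2_{\nu_0+\ep^2\eta}$ changes
the two terms of \eq{main} by at most $C\ep^{7/2}$. This proves Theorem 1.

\subsection{Sign of the nonlinearity}

By \eq{coeff}, $\gamma\ge1$ is equivalent to concavity of $\ln N(\nu)$. We prove this with
Korevaar's concavity maximum principle \cite{korevaar}, including $\nu$ as a variable. Take
$\nu_1,\nu_2>1$ and $\nu_3=(\nu_1+\nu_2)/2+\delta$ with $\delta>0$. Let $\ell_j=\ln\phi_{\nu_j}$, and
for transverse positions $\mathbf x$, $\mathbf y$ define
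\begin{equation}
Q(\mathbf x,\mathbf y)=\tfrac12\ell_1(\mathbf x)+\tfrac12\ell_2(\mathbf y)
-\ell_3\Big(\frac{\mathbf x+\mathbf y}{2}\Big).
\end{equation}
The Lemma gives $\ell_j=-r^2/2+(\nu_j-1)\ln(1+r)+O(1)$, so
\begin{equation}
Q\le-\tfrac18|\mathbf x-\mathbf y|^2+C\ln(1+|\mathbf x-\mathbf y|)
-\delta\ln(1+\tfrac12|\mathbf x+\mathbf y|)+C .
\end{equation}
Thus $Q$ attains its maximum. There the three gradients $\nabla\ell_j$ coincide, and translating both
points together shows that $\frac12\nabla^2\ell_1+\frac12\nabla^2\ell_2\le\nabla^2\ell_3$. Equation
(\ref{radial}) reads $\frac12(\nabla^2\ell+|\nabla\ell|^2)=r^2/2+e^{2\ell}-\nu$. At the maximum we
therefore have
\begin{equation}
e^{\ell_1+\ell_2}\le\tfrac12\big(e^{2\ell_1}+e^{2\ell_2}\big)
\le e^{2\ell_3}-\tfrac18|\mathbf x-\mathbf y|^2-\delta ,
\end{equation}
so $Q<0$ everywhere. Letting $\delta\to0$ shows that $\phi^2$ is log-concave jointly in $\nu$ and the
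position. Pr\'ekopa's theorem \cite{prekopa} states that integrating a log-concave function over some
of its variables leaves it log-concave. Hence $N$ is log-concave.

\subsection{Case 1: low density}

Let $\nu\le2$ and $\Sigma=\av{(h-\av h)^2}$. The second radial eigenvalue of $H_0$ is $3$, so
$A\ge3-\nu\ge1$ on radial functions of zero average. This gives $\av{hAh}\ge\Sigma$ and
$\av{\chi_r^2}=2\av{\chi A\chi}\le2\Sigma$.

Averaging $Bh=1$ gives $\av{\phi^2h}=\frac12$, and $H_0\ge1$ gives $\av{\phi^2}\le\nu-1\le1$. By the
Cauchy-Schwarz inequality $\av{\phi^2h^2}\ge\frac14$, and so
\begin{equation}
\frac1{2c^2}=\av{hBh}=\av{hAh}+2\av{\phi^2h^2}\ge\Sigma+\frac12 .
\end{equation}
It follows that $c^2\le1$ and $c^4\Sigma\le c^2(1-c^2)/2\le\frac18$. Finally,
$D=\frac14+c^4\Sigma-c^6\av{\chi_r^2}\ge\frac14-c^4\Sigma\ge\frac18$.

\subsection{Case 2: high density}

Let $\nu\ge14$. We use the scale invariance of the cubic equation in two dimensions \cite{rosch}. The
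function $\lambda\phi(\lambda r)$ solves \eq{radial} with trap $\lambda^4r^2/2$ and chemical
potential $\lambda^2\nu$. Differentiating at $\lambda=1$ gives
\begin{equation}
B(rw)=2\phi^2+2r^2-2\nu .
\label{dilation}
\end{equation}
Integration by parts gives $\av{rw}=1$ and $\av{\phi^2rw}=\frac12\av{\phi^2}$. Averaging
\eq{dilation} against $h$ and against $1$, we find
\begin{equation}
\av{hr^2}=\nu\av h,\qquad \nu=\av{r^2}+\tfrac12\av{\phi^2}.
\label{virial}
\end{equation}

We first bound the quantum pressure from above. Fix $x_0$ with
$\alpha^2=\nu-2-\frac9{16}x_0^2>0$, and let
$\varphi=\alpha\exp[-\frac32(x-x_0)^2-\frac12y^2]$ in Cartesian transverse coordinates. Then
\begin{equation}
\frac{H_0\varphi}{\varphi}=2+\tfrac12x^2-\tfrac92(x-x_0)^2\le2+\tfrac9{16}x_0^2 ,
\end{equation}
so $(H_0+\varphi^2-\nu)\varphi\le0$. The ratio $q=\varphi/\phi$ then satisfies
$Aq\le\phi^2q(1-q^2)$. Multiplying by $\phi^2\max(q-1,0)$ and integrating shows that $q\le1$.
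Evaluating at $(x_0,0)$, we get $\phi^2\ge\nu-2-\frac9{16}r^2$ for all $r$. With \eq{dilation},
\begin{equation}
B(7+9rw)=32\phi^2+18r^2-18\nu\ge14\nu-64 .
\end{equation}
The inverse of a positive Schr\"odinger operator preserves positivity, so
$0<h\le(7+9rw)/(14\nu-64)$. We average this bound, and also multiply it by $h$ and average, using
$w\le r$ and \eq{virial}. The results are
\begin{equation}
c^2\ge\frac{7\nu-32}{16},\qquad c^2\av{h^2}\le\frac{9\nu+7}{28\nu-128}.
\label{pressure}
\end{equation}

We next bound the radial inertia from below. By \eq{virial},
$\av{r\chi_r}=\av{r^2A\chi}=\av h(\nu-\av{r^2})$. The Cauchy-Schwarz inequality gives
\begin{equation}
c^4\av{\chi_r^2}\ge\frac{(\nu-\av{r^2})^2}{4\av{r^2}} .
\label{inertia}
\end{equation}
Let $e_k$, $e_p=\frac12\av{r^2}$ and $e_i=\frac12\av{\phi^2}$ be the kinetic, potential and
interaction energies per atom. Comparing $\nu=e_k+e_p+2e_i$ with \eq{virial} gives $e_p=e_k+e_i$.
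Thus the total energy per atom is $\av{r^2}$, and $\nu=\frac32(e_p+e_i)+\frac12e_k$.

At fixed $N$ the minimum of $e_p+e_i$ is the Thomas-Fermi value $\frac23\sqrt{N/\pi}$, so
$N\le\pi\nu^2$. A trial function proportional to $\max(1-r^2/d^2,0)$ has energy per atom
$d^2/8+(3+9N/10\pi)/d^2$. Minimizing over $d$,
\begin{equation}
\av{r^2}\le\sqrt{\tfrac32+\tfrac9{20}\nu^2}\le0.677\,\nu\qquad(\nu\ge14).
\end{equation}
Equation (\ref{inertia}) then gives $c^4\av{\chi_r^2}\ge\nu/26$. Combining this with \eq{pressure} in
$D=c^2(c^2\av{h^2}-c^4\av{\chi_r^2})$ gives \eq{dbound}. The bracket there increases with $\nu$ and
equals $7/13-133/264>0$ at $\nu=14$. This proves Theorem 2.

\section{Conclusion}

We have shown that weak shock waves launched by a sudden barrier in an elongated condensate obey
\eq{kdv}, with an error bound against the 3D GPE that holds at every density and beyond wave
breaking. By \eq{Ebound}, the energy in all other excitations, such as free radial oscillations or
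vortices, is a fraction $O(\ep^2)$ of that in the pulses. The dispersion reverses between
$2\hbar\omega_\perp$ and $14\hbar\omega_\perp$. Above this range the NPGPE can still describe the
motion and steepening of a pulse, but no choice of its nonlinearity gives the correct weak shock.

The results have definite limits. The constant in \eq{main} is not uniform in $\mu$ or $T$, and we
have not shown that $D$ changes sign only once. The barriers used in Ref.~\cite{meppelink} were
higher than the chemical potential and the fringes were imaged after expansion, so we do not claim a
quantitative fit to those data. A barrier well below the chemical potential, followed by in-trap
imaging, would test the bright solitons of \eq{soliton} directly.

\end{document}
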